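\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dee}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\w}{\wedge}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Exact norms of the Leray transform]{The Leray transform: exact norms, sign changes and sharp polygamma inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
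The norm of the Leray transform on the hypersurface $\im\zeta_2=|\zeta_1|^\gamma$ is determined for every power weight, completing a computation begun by Barrett, Edholm and Shelah. The norm is governed by the lowest frequency, by the high-frequency limit, or by a single turning point, and the transitions between these regimes are located exactly. The results extend to model hypersurfaces in $\C^n$, where the behavior with respect to Fefferman's measure changes in dimension four. Two polygamma inequalities are also extended to their optimal parameter ranges. The proofs rest on the fact that a line meets the graph of the generating function of the Bernoulli polynomials at most three times.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $\Omega\subset\C^n$ be a convex domain with boundary $\cs$ and defining function $\rho$. The Leray transform of a function $f$ on $\cs$ is
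\begin{equation}\label{E:Leray}
\bm Lf(z)=\frac1{(2\pi i)^n}\int_{\zeta\in\cs}f(\zeta)\,
\frac{\dee\rho(\zeta)\w(\dbar\dee\rho(\zeta))^{n-1}}{\langle\dee\rho(\zeta),\zeta-z\rangle^n},\qquad z\in\Omega,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is bilinear. On passing to boundary values, $\bm L$ becomes a projection onto holomorphic data which, unlike the Szeg\H{o} projection, need not be orthogonal. Its boundedness, spectrum and role in projective duality are studied in \cite{Bar16,BarEdh20,BarLan09,LanSte14}.

Barrett and Edholm \cite{BarEdh22}, and then Edholm and Shelah \cite{EdhShe}, examined $\bm L$ on the model hypersurfaces
\[
M_\gamma=\{\zeta\in\C^2:\im\zeta_2=|\zeta_1|^\gamma\},\qquad\gamma>1,
\]
and found its norm for certain power weights. Here we find it for all of them, and we carry the result to higher dimensions.

\subsection{Measures and norms}

Write points of $M_\gamma$ as $(re^{i\theta},s+ir^\gamma)$ and set $\mu_d=r^d\,dr\w d\theta\w ds$. By \cite{BarEdh22}, $\bm L$ is bounded on $L^2(M_\gamma,\mu_d)$ exactly when $-1<d<2\gamma-1$. The case $\gamma=2$ is settled in \cite{EdhShe}. For $\gamma\ne2$ we follow that paper and write
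\begin{equation}\label{E:delta}
d=\delta_a(\gamma)=a(\gamma-2)+1,\qquad a\in\R.
\end{equation}
The values $a=0$, $a=\frac13$ and $a=1$ give Lebesgue measure, the {\em preferred measure} and the {\em pairing measure}, respectively. The norm is computed for $a=1$ in \cite{BarEdh22}, and for $a\le0$, $a\geq1$ and $a=\frac13$ in \cite{EdhShe}. Apart from one point, this leaves open the whole interval $0<a<1$.

Let $a_\pm$ be the roots of the Bernoulli polynomial $B_2(a)=a^2-a+\frac16$:
\[
a_-=\frac{3-\sqrt3}{6}\approx0.2113,\qquad a_+=\frac{3+\sqrt3}{6}\approx0.7887.
\]
Put $\beta=|\gamma-2|/\gamma$. We shall see that the equation
\begin{equation}\label{E:a-gamma}
\frac{\pi\beta(1-a)}{\sin(\pi\beta(1-a))}=\sqrt{1-\beta^2}\,\Big(\frac{1+\beta}{1-\beta}\Big)^{\beta(1-a)}
\end{equation}
has exactly one solution $a=a_\gamma$ in $(\frac12,a_+)$. The function $J$ in part $(c)$ of our main result is the explicit ratio of $\Gamma$-functions \eqref{E:J} below.

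\begin{theorem}\label{T:norm}
Let $\gamma\ne2$ and $d=\delta_a(\gamma)\in(-1,2\gamma-1)$.
\begin{itemize}
\item[$(a)$] If $a\le0$ or $a\ge a_\gamma$, then, with $p=(d+1)/\gamma$,
\[
\norm{\bm L}_{L^2(M_\gamma,\mu_d)}=\frac\gamma2\,(\gamma-1)^{\frac p2-1}\sqrt{\frac{\pi(1-p)}{\sin\pi p}},
\]
the square root being $1$ when $p=1$.
\item[$(b)$] If $a_-\le a\le a_\gamma$, then
\[
\norm{\bm L}_{L^2(M_\gamma,\mu_d)}=\sqrt{\frac{\gamma}{2\sqrt{\gamma-1}}}.
\]
For every other $a$ the norm is strictly larger than this number.
\item[$(c)$] If $0<a<a_-$, the equation $\dee_kJ(d,\gamma,k)=0$ has at most one real solution $k\geq0$. Let $k_*$ be this solution, or $0$ if there is none. Then
\[
\norm{\bm L}_{L^2(M_\gamma,\mu_d)}=\max\Big\{\sqrt{J(d,\gamma,\lfloor k_*\rfloor)},\ \sqrt{J(d,\gamma,\lceil k_*\rceil)}\Big\}.
\]
\end{itemize}
\end{theorem}

The preferred measure is thus one of a whole interval of measures that minimize the norm. The turning point in $(c)$ cannot be avoided: for each fixed $\gamma\neq2$, {\em every} non-negative integer is the unique maximizing frequency for some $a\in(0,a_-)$. This is proved in Section \ref{SS:turning}, together with explicit bounds on $k_*$.

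\subsection{The symbol function and its monotonicity}

The {\em symbol function} of Barrett and Edholm is
\begin{equation}\label{E:J}
J(d,\gamma,k)=\frac{\Gamma(A)\,\Gamma(2k+2-A)}{\Gamma(k+1)^2}\Big(\frac\gamma2\Big)^{2k+2}(\gamma-1)^{A-2k-2},\qquad A=\frac{2k+1+d}{\gamma}.
\end{equation}
Both arguments in the numerator are positive exactly when $d$ lies in
\[
\ci_k(\gamma)=\big(-2k-1,\ (2k+2)(\gamma-1)+1\big).
\]

\begin{proposition}[Barrett-Edholm \cite{BarEdh22}]\label{P:BE}
For $d\in\ci_0(\gamma)$,
\[
\norm{\bm L}^2_{L^2(M_\gamma,\mu_d)}=\sup_{k=0,1,2,\dots}J(d,\gamma,k),\qquad
\lim_{k\to\infty}J(d,\gamma,k)=J_\infty(\gamma):=\frac{\gamma}{2\sqrt{\gamma-1}}.
\]
\end{proposition}

The earlier norm computations treat cases in which $J$ is monotone in $k$. In general it is not monotone, but it never turns more than once.

\begin{theorem}\label{T:shape}
Let $\gamma\ne2$ and $d=\delta_a(\gamma)\in\ci_0(\gamma)$. Regard $J(d,\gamma,k)$ as a function of the real variable $k\ge0$.
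\begin{itemize}
\item[$(a)$] If $a\le0$ or $a\ge a_+$, it is strictly decreasing.
\item[$(b)$] If $a_-\le a<a_+$, there is $k_*\ge0$ such that it strictly decreases on $[0,k_*]$ and strictly increases on $[k_*,\infty)$.
\item[$(c)$] If $0<a<a_-$, there is $k_*\ge0$ such that it strictly increases on $[0,k_*]$ and strictly decreases on $[k_*,\infty)$.
\end{itemize}
\end{theorem}

We also obtain the optimal form of the monotonicity theorem of \cite{EdhShe}.

\begin{theorem}\label{T:monotone}
Fix $a\in\R$ and consider the sequences $\{J(\delta_a(\gamma),\gamma,k)\}_{k=0}^\infty$, for all $\gamma\ne2$ with $\delta_a(\gamma)\in\ci_0(\gamma)$.
\begin{itemize}
\item[$(a)$] They are all strictly decreasing if and only if $a\le0$ or $a\ge a_+$.
\item[$(b)$] They are all strictly increasing if and only if $a_-\le a\le\frac{5-\sqrt{17}}2$.
\end{itemize}
\end{theorem}

\subsection{Higher dimensions}

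Split $\C^{n-1}=\C^{m_1}\times\dots\times\C^{m_l}$ and write $w=(w_1,\dots,w_l)$ accordingly. Given $\gamma_j>1$ and $d_j\in\R$, define
\begin{equation}\label{E:M}
M=\Big\{(w,\zeta_n):\im\zeta_n=\sum_{j=1}^l|w_j|^{\gamma_j}\Big\},\qquad
\mu=\prod_{j=1}^l|w_j|^{d_j-1}\,dV(w)\,ds,
\end{equation}
where $s=\re\zeta_n$ and $dV$ is Lebesgue measure. When $n=2$ these are $M_\gamma$ and $\mu_d$.

\begin{theorem}\label{T:higher}
The Leray transform is bounded on $L^2(M,\mu)$ if and only if $d_j\in\ci_{m_j-1}(\gamma_j)$ for every $j$. In that case
\[
\norm{\bm L}^2_{L^2(M,\mu)}=\prod_{j=1}^l\ \sup\big\{J(d_j,\gamma_j,k):k=m_j-1,\,m_j,\,\dots\big\}.
\]
\end{theorem}

Every factor is evaluated in Corollary \ref{C:tails}. On $M_\gamma$ the preferred measure is a constant multiple of Fefferman's measure; see \cite[Section 2.2]{BarEdh22}. The norm formula of \cite{EdhShe} for this measure turns out to extend by exactly one dimension.

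\begin{corollary}\label{C:Fefferman}
Let $M=\{\im\zeta_n=|\zeta_1|^{\gamma_1}+\dots+|\zeta_{n-1}|^{\gamma_{n-1}}\}\subset\C^n$, with some $\gamma_j\ne2$, and let $\mu$ be Fefferman's measure. Then $\bm L$ is bounded on $L^2(M,\mu)$ and
\[
\norm{\bm L}_{L^2(M,\mu)}\ \ge\ \prod_{j=1}^{n-1}\sqrt{\frac{\gamma_j}{2\sqrt{\gamma_j-1}}},
\]
with equality if and only if $n\le3$.
\end{corollary}

\subsection{Polygamma inequalities}

With $\psi=\Gamma'/\Gamma$, Edholm and Shelah consider
\begin{align*}
\Phi(r,q)&=r^2\psi''(r+1-q)+2r\psi'(r+1-q),\\
F_q(x)&=(x+q)^2\psi'(x+1)-x-2q+\tfrac12 .
\end{align*}
For $q\notin(0,1)$ they prove that $F_q$ is completely monotone and that $\Phi(r,q)<1$ when $r>q$. A long computer-assisted argument gives $\Phi(r,\frac23)>1$ for $r>\frac23$. We find the exact range of each statement. Writing $\zeta(\cdot)$ for the Riemann zeta function, set
\[
q_\pm=\frac{\zeta(2)\pm\sqrt{\zeta(2)^2-2\zeta(3)}}{2\zeta(3)},\qquad q_-\approx0.4557,\quad q_+\approx0.9127.
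\]

\begin{theorem}\label{T:polygamma}
Let $q\in\R$.
\begin{itemize}
\item[$(a)$] $\Phi(r,q)<1$ for all $r>q$ if and only if $q\le a_-$ or $q\ge q_+$.
\item[$(b)$] $\Phi(r,q)>1$ for all $r>q$ if and only if $q_-\le q\le a_+$.
\item[$(c)$] $F_q$ is completely monotone on $(0,\infty)$ if and only if $q\le a_-$ or $q\ge1$.
\end{itemize}
\end{theorem}

Part $(c)$ confirms the range suggested on numerical grounds in \cite[Section 4.3]{EdhShe}. We do not deduce our results on $J$ from these inequalities. Indeed, the criterion linking $\Phi$ to $J$ in \cite{EdhShe} does not hold as stated; see Remark \ref{R:criterion}.

Writing the logarithmic derivative of a ratio of $\Gamma$-functions as a Laplace transform, and then proving that the kernel is positive, is a standard technique; see \cite{BCK,Ouimet}. Laplace transforms of kernels with a sign change are used for related problems in \cite{YangTian}, and the underlying rule of signs goes back to Laguerre \cite{PolSze}. The new step here is the exact count of sign changes in Proposition \ref{P:signs}.

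Section \ref{S:Leray} proves Theorem \ref{T:higher}. Section \ref{S:signs} expresses the symbol function through a Laplace transform and analyzes the kernel. The polygamma inequalities follow in Section \ref{S:polygamma}, and the remaining results in Section \ref{S:symbol}.

\section{The Leray transform}\label{S:Leray}

We prove Theorem \ref{T:higher} by adapting the method of \cite{BarEdh22}, in which a Fourier transform in $s$ reduces $\bm L$ to operators of rank one. The case $n=2$ recovers the norm formula in Proposition \ref{P:BE}.

\subsection{The partial Fourier transform}

Let $\varphi(w)=\sum_j|w_j|^{\gamma_j}$ and $\rho=\varphi-\im\zeta_n$. The determinant of the complex Hessian of $\varphi$ is
\begin{equation}\label{E:Hessian}
H(w)=\prod_{j=1}^l\Big(\frac{\gamma_j}2\Big)^{m_j+1}|w_j|^{m_j(\gamma_j-2)}.
\end{equation}
We have $\dee\rho=\dee\varphi+\frac i2d\zeta_n$ and $(\dbar\dee\rho)^{n-1}=(n-1)!\,(2i)^{n-1}H\,dV$. Hence on $M$,
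\[
\frac{\dee\rho\w(\dbar\dee\rho)^{n-1}}{(2\pi i)^n}=\frac{(n-1)!}{4\pi^n}\,H\,dV\,ds .
\]
For $\zeta=(w,s'+i\varphi(w))$ and $z=(z',s+i\varphi(z')+i\varepsilon)$ with $\varepsilon>0$,
\begin{gather*}
2\langle\dee\rho(\zeta),\zeta-z\rangle=\varepsilon+D(z',w)-i(s-s'),\\
D(z',w):=\varphi(z')-\varphi(w)-2\langle\dee\varphi(w),z'-w\rangle .
\end{gather*}
Convexity of $\varphi$ gives $\re D\ge0$.

Call $g(w)$ a {\em test function} if it is continuous and has compact support in the set where all $w_j\ne0$. Let $f$ be a finite sum of products $g(w)\chi(s)$, with $g$ a test function and $\chi$ a Schwartz function. Such $f$ are dense in $L^2(M,\mu)$, and boundedness of $\bm L$ means boundedness of the boundary value operator on this class. Put $\hat f(w,\xi)=\int f(w,s)e^{-is\xi}ds$. Inserting $(n-1)!\,b^{-n}=\int_0^\infty\xi^{n-1}e^{-b\xi}d\xi$, valid for $\re b>0$, into \eqref{E:Leray} gives
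\begin{gather*}
\bm Lf(z)=\frac1{2\pi}\int_0^\infty e^{(is-\varepsilon)\xi}\,\big(P_\xi\hat f(\cdot,\xi)\big)(z')\,d\xi,\\
P_\xi g(z'):=\Big(\frac{2\xi}\pi\Big)^{n-1}\int e^{-\xi D(z',w)}g(w)H(w)\,dV(w).
\end{gather*}
Dominated convergence allows $\varepsilon\to0$, and Plancherel's theorem yields
\begin{equation}\label{E:Plancherel}
\norm{\bm Lf}_{L^2(M,\mu)}^2=\frac1{2\pi}\int_0^\infty\big\Vert P_\xi\hat f(\cdot,\xi)\big\Vert^2d\xi .
\end{equation}
For the rest of this section, norms and inner products of functions on $\C^{n-1}$ refer to the measure $\prod_j|w_j|^{d_j-1}dV$.

\subsection{Reduction to the symbol function}

\begin{proof}[Proof of Theorem \ref{T:higher}]
Suppose first that $l=1$, and drop the index $j$. Then
\[
D(z',w)=|z'|^\gamma+(\gamma-1)|w|^\gamma-\gamma|w|^{\gamma-2}\langle z',\bar w\rangle .
\]
Expanding the exponential of the last term gives, for a test function $g$,
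\begin{equation}\label{E:rank-one}
P_\xi g=\sum_\alpha c_\alpha\,(g,h_\alpha)\,e_\alpha .
\end{equation}
Here $\alpha$ runs over multi-indices and, with $N=|\alpha|+m$,
\[
c_\alpha=\frac\gamma2\,\frac{(\xi\gamma)^N}{\pi^m\alpha!},\qquad
e_\alpha=w^\alpha e^{-\xi|w|^\gamma},\qquad
h_\alpha=w^\alpha|w|^{N(\gamma-2)+1-d}e^{-\xi(\gamma-1)|w|^\gamma}.
\]
In polar coordinates one finds
\[
\int_{\C^m}|w^\alpha|^2|w|^be^{-\lambda|w|^\gamma}dV=\frac{2\pi^m\alpha!}{\gamma\,\Gamma(N)}\,\Gamma\Big(\frac{2N+b}\gamma\Big)\lambda^{-(2N+b)/\gamma}
\]
if $2N+b>0$; otherwise the integral diverges. Let $A=(2N+d-1)/\gamma$. For $\norm{e_\alpha}^2$ we have $(2N+b)/\gamma=A$ and $\lambda=2\xi$. For $\norm{h_\alpha}^2$ we have $(2N+b)/\gamma=2N-A$ and $\lambda=2\xi(\gamma-1)$. Both norms are therefore finite exactly when $d\in\ci_{N-1}(\gamma)$, and then
\[
c_\alpha^2\norm{e_\alpha}^2\norm{h_\alpha}^2=\frac{\Gamma(A)\Gamma(2N-A)}{\Gamma(N)^2}\Big(\frac\gamma2\Big)^{2N}(\gamma-1)^{A-2N}=J(d,\gamma,N-1).
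\]

For general $l$ the kernel of $P_\xi$ is a product over the blocks. So \eqref{E:rank-one} persists, with $c_\alpha,e_\alpha,h_\alpha$ the products of the corresponding objects for each block. Distinct monomials are orthogonal on every torus centered at the origin. Consequently
\[
\norm{P_\xi g}^2=\sum_\alpha c_\alpha^2\,|(g,h_\alpha)|^2\norm{e_\alpha}^2,
\]
and the $h_\alpha$ are mutually orthogonal when their norms are finite. By Bessel's inequality and the density of test functions,
\[
\sup_g\frac{\norm{P_\xi g}}{\norm g}=\sup_\alpha c_\alpha\norm{e_\alpha}\norm{h_\alpha}=:\mathcal N\in(0,\infty].
\]
This number does not depend on $\xi$. If some $d_j\notin\ci_{m_j-1}(\gamma_j)$, the term $\alpha=0$ is infinite. Otherwise $\mathcal N^2$ is the product in the theorem, which is finite because $J$ has a finite limit in $k$ by Stirling's formula.

Formula \eqref{E:Plancherel} gives $\norm{\bm L}\le\mathcal N$. For a fixed test function $g$, Fatou's lemma shows that $\xi\mapsto\norm{P_\xi g}$ is lower semicontinuous. Taking $f=g\chi$ with the support of $\hat\chi$ shrinking to $\xi=1$, we get $\norm{\bm L}\ge\norm{P_1g}/\norm g$. Hence $\norm{\bm L}=\mathcal N$.
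\end{proof}

\section{Symmetries and sign changes}\label{S:signs}

\subsection{An integral representation}

From now on, unless stated otherwise, $\gamma\neq2$ and
\[
u=1+\beta,\qquad v=1-\beta,\qquad q=1-a .
\]
Thus $0<\beta<1$, and $u,v$ are the numbers $2/\gamma$ and $2(\gamma-1)/\gamma$ in some order. Note that $J_\infty(\gamma)=(uv)^{-1/2}$. On the half-line where $ux+a>0$ and $vx+a>0$, define
\begin{equation}\label{E:G}
G(x)=\log\frac{\Gamma(ux+a)\,\Gamma(vx+a)}{\Gamma(x+a)^2\,u^{ux+a}\,v^{vx+a}} .
\end{equation}
If $d=\delta_a(\gamma)$ and $x=k+q$, then $A=\frac2\gamma x+a$ and $2k+2-A=\frac{2(\gamma-1)}\gamma x+a$ in \eqref{E:J}. Therefore
\begin{equation}\label{E:J-G}
\log J(\delta_a(\gamma),\gamma,k)=G(k+q).
\end{equation}
This is the H\"older symmetric form of the symbol found in \cite[Section 3.1]{EdhShe}. By Stirling's formula, $G(x)\to\log J_\infty(\gamma)$ as $x\to\infty$.

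We work with the generating function of the Bernoulli polynomials,
\begin{equation}\label{E:E}
E(t)=\frac{te^{-at}}{1-e^{-t}},\qquad E(t)=\sum_{j=0}^\infty B_j(a)\frac{(-t)^j}{j!}\quad\text{for }|t|<2\pi,
\end{equation}
and with the operator
\[
\Delta h(t)=u\,h(t/u)+v\,h(t/v)-2h(t).
\]
Since $u+v=2$, the point $t$ is the convex combination of $t/u$ and $t/v$ with weights $u/2$ and $v/2$. So $\Delta$ annihilates affine functions, and $\Delta h\geq0$ on $(0,\infty)$ when $h$ is convex there. The inequality is strict if $h$ is strictly convex. In particular,
\[
\Delta t^j=\omega_jt^j,\qquad \omega_j:=u^{1-j}+v^{1-j}-2>0\quad(j\ge2).
\]
Set $K=\Delta E$.

\begin{lemma}\label{L:Laplace}
For every $x$ in the domain of $G$,
\[
G'(x)=-\int_0^\infty e^{-xt}\,\frac{K(t)}t\,dt .
\]
\end{lemma}

\begin{proof}
Let $c\in\{u,v,1\}$, so that $cx+a>0$. Replace $t$ by $t/c$ in Gauss's formula $\psi(y)=\int_0^\infty\big(\frac{e^{-t}}t-\frac{e^{-yt}}{1-e^{-t}}\big)dt$, and subtract Frullani's integral $\log c=\int_0^\infty(e^{-t/c}-e^{-t})\frac{dt}t$. This gives
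\[
c\,\big(\psi(cx+a)-\log c\big)=\int_0^\infty c\,\big(e^{-t}-e^{-xt}E(t/c)\big)\frac{dt}t .
\]
Add the identities for $c=u$ and $c=v$, and subtract twice the one for $c=1$. The left side becomes $G'(x)$, and the terms containing $e^{-t}$ cancel.
\end{proof}

\subsection{Two tools}

We need two classical consequences of Rolle's theorem; see \cite[Part Five, Chapter 1]{PolSze}. Zeros are always counted with multiplicity.

\begin{lemma}\label{L:exp-poly}
A function $\sum_{j=1}^3(A_j+C_jt)e^{\lambda_jt}$ with real parameters has at most five real zeros, unless it vanishes identically.
\end{lemma}

\begin{proof}
The function is annihilated by $\prod_j(\frac d{dt}-\lambda_j)^2$. Apply the six factors one at a time. By Rolle's theorem each lowers the number of zeros by at most one, and the last nonzero function obtained is a multiple of an exponential, which has no zeros.
\end{proof}

\begin{lemma}[Laguerre]\label{L:Laguerre}
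Let $W$ be continuous on $(0,\infty)$, with finitely many zeros and $N$ sign changes. Suppose $\widetilde W(x)=\int_0^\infty e^{-xt}W(t)\,dt$ converges absolutely for $x>x_0$. Then $\widetilde W$ has at most $N$ zeros in $(x_0,\infty)$. For large $x$, it has the sign that $W$ has near $0$.
\end{lemma}

\begin{proof}
The case $N=0$ is clear. If $W$ changes sign at $\tau$, then $e^{-\tau x}(e^{\tau x}\widetilde W)'$ is the transform of $(\tau-t)W(t)$, which has $N-1$ sign changes. Induction and Rolle's theorem give the first claim. If $W>0$ on $(0,\tau)$, this interval contributes at least $ce^{-x\tau/2}$ with $c>0$, while $(\tau,\infty)$ contributes $O(e^{-x\tau})$. This gives the second claim.
\end{proof}

\subsection{The sign of the kernel}

The function $E$ is positive and strictly log-concave on $\R$, because
\begin{equation}\label{E:log-concave}
(\log E)''(t)=\frac1{4\sinh^2(t/2)}-\frac1{t^2}<0,
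\end{equation}
the value at $0$ being $-\frac1{12}$. On $[0,\infty)$, the derivative $(\log E)'$ decreases from $\frac12-a$ to $-a$.

\begin{lemma}\label{L:three}
Let $0<a<1$, and let $\ell$ be an affine function with slope $b\ne0$. Then $E-\ell$ has at most three real zeros. It has the sign of $b$ near $-\infty$ and the opposite sign near $+\infty$.
\end{lemma}

\begin{proof}
Since $0<a<1$, $E(t)\to0$ as $t\to\pm\infty$. This gives the signs, and shows that the number of zeros is odd if it is finite. By Lemma \ref{L:exp-poly},
\[
(1-e^{-t})\big(E(t)-\ell(t)\big)=te^{-at}-\ell(t)+\ell(t)e^{-t}
\]
has at most five zeros. The first factor accounts for one of them. So $E-\ell$ has at most four zeros, and by parity at most three.
\end{proof}

\begin{proposition}\label{P:signs}
Let $W$ be either $K$ or $E''$, restricted to $(0,\infty)$.
\begin{itemize}
\item[$(a)$] If $a\le0$ or $a\ge a_+$, then $W>0$.
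\item[$(b)$] If $a_-\le a<a_+$, then $W$ has exactly one zero, and its signs are $-,+$.
\item[$(c)$] If $0<a<a_-$, then $W$ has exactly two zeros, and its signs are $+,-,+$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $h(t)=t/(e^t-1)=\frac t2\coth\frac t2-\frac t2$ is positive and decreasing on $\R$, with $h''>0$. We have $E(t)=e^{-at}h(-t)=e^{(1-a)t}h(t)$. If $a\le0$ or $a\ge1$, this exhibits $E$ as a product of two positive convex functions that are monotone in the same direction. Hence $E''>0$, as was shown differently in \cite[Section 4.3]{EdhShe}, and so $K>0$.

Now let $0<a<1$. We claim that there is $t_*\ge0$, positive exactly when $a<\frac12$, such that:
\begin{itemize}
\item[(i)] $W'<0$ at every zero of $W$ in $(0,t_*)$;
\item[(ii)] $W'>0$ at every zero of $W$ in $(t_*,\infty)$;
\item[(iii)] $W(t_*)<0$ if $t_*>0$.
\end{itemize}

Consider first $W=K$. By \eqref{E:log-concave}, the slope of the chord of $\log E$ over $[t/u,t/v]$ is strictly decreasing in $t$, with limits $\frac12-a$ at $0$ and $-a$ at $\infty$. Let $t_*$ be its zero if $a<\frac12$, and let $t_*=0$ otherwise. The chord of $E$ over $[t/u,t/v]$ then has positive slope for $t<t_*$ and negative slope for $t>t_*$. If $t_*>0$, then $E(t_*/u)=E(t_*/v)$, and strict log-concavity makes $E(t_*)$ larger than this common value. This proves (iii).

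Suppose that $K(t_0)=0$, so that $t_0\ne t_*$. Let $\ell$ be the affine function that agrees with $E$ at $t_0/u$ and $t_0/v$, and let $b\neq0$ be its slope. Put $Z=E-\ell$. Since $K=\Delta Z$, the equation $K(t_0)=0$ says that $Z(t_0)=0$. By Lemma \ref{L:three}, the points $t_0/u<t_0<t_0/v$ are simple zeros of $Z$, and there are no others. The signs of $Z$ at $\pm\infty$ now force
\[
bZ'(t_0/u)<0,\qquad bZ'(t_0)>0,\qquad bZ'(t_0/v)<0 .
\]
Differentiating $K=\Delta Z$, we obtain
\[
bK'(t_0)=b\,\big(Z'(t_0/u)+Z'(t_0/v)-2Z'(t_0)\big)<0,
\]
which proves (i) and (ii).

For $W=E''$, let $t_*$ be the maximum point of $E$ on $[0,\infty)$. Then (iii) follows from \eqref{E:log-concave}. At a zero $t_0$ of $E''$, the tangent line $\ell$ has slope $b\neq0$, and $E-\ell$ vanishes to order at least three. By Lemma \ref{L:three} the order is exactly three and there is no other zero. Hence $bE'''(t_0)<0$, and the claim is proved.

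It follows that all zeros of $W$ are simple, and that each of $(0,t_*)$ and $(t_*,\infty)$ contains at most one. For large $t$ we have $W>0$, since $E''(t)\sim a^2te^{-at}$ and $E(t/u)/E(t)\to\infty$. For small $t$, \eqref{E:E} shows that $W$ has the sign of $B_2(a)$, or that of $-B_3(a)=-a(a-\frac12)(a-1)$ when $B_2(a)=0$. So $W$ is negative near $0$ if $a_-\le a<a_+$, and positive near $0$ otherwise.

If $a\ge a_+$, the number of zeros is even and at most one. If $a_-\le a<a_+$, it is odd and at most two. If $a<a_-$, then (iii) produces two zeros.
\end{proof}

\section{Polygamma inequalities and complete monotonicity}\label{S:polygamma}

\begin{proof}[Proof of Theorem \ref{T:polygamma}]
For $r>-a=q-1$ we have $\psi'(r+a)=\int_0^\infty e^{-rt}E(t)\,dt$. Integrating by parts twice, as in \cite[Section 4.2]{EdhShe}, gives
\[
F(r):=r^2\psi'(r+a)-r+a-\tfrac12=\int_0^\infty e^{-rt}E''(t)\,dt .
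\]
Since $F_q(x)=F(x+q)$, Bernstein's theorem \cite[Chapter IV]{Widder} and uniqueness for Laplace transforms show that $F_q$ is completely monotone exactly when $E''\ge0$ on $(0,\infty)$. As $1-a_+=a_-$, part $(c)$ follows from Proposition \ref{P:signs}.

Next,
\[
\Phi(r,q)-1=F'(r)=-\int_0^\infty e^{-rt}\,tE''(t)\,dt,\qquad F'(q)=2\zeta(2)q-2\zeta(3)q^2-1 .
\]
The last expression is positive for $q_-<q<q_+$, zero at $q_\pm$, and negative otherwise. Note that $a_-<q_-<a_+<q_+<1$, and that $F'(0)=-1$ when $q<1$. We apply Lemma \ref{L:Laguerre} and Proposition \ref{P:signs} in three cases.

If $q\le a_-$ or $q\ge1$, then $F'(r)<0$ for all $r>q-1$.

If $a_-<q\le a_+$, then $F'$ has at most one zero and is positive for large $r$. So it has exactly one zero $r_0>0$, and the inequality in $(a)$ fails. The inequality in $(b)$ holds exactly when $r_0\le q$. This means $F'(q)\ge0$, that is, $q\ge q_-$.

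If $a_+<q<1$, then $F'$ has at most two zeros and is negative for large $r$, so the inequality in $(b)$ fails. Since $F(q)-F(0)=q(\zeta(2)q-1)>0$, the function $F'$ is positive somewhere in $(0,q)$. It therefore has two simple zeros $r_1<r_2$, with $r_1<q$. The inequality in $(a)$ holds exactly when $r_2\le q$. This means $F'(q)\le0$, that is, $q\ge q_+$.
\end{proof}

\section{The symbol function}\label{S:symbol}

\subsection{Turning points}

We use the standard expansions
\begin{gather}
\log\big(\Gamma(1+y)\Gamma(1-y)\big)=\log\frac{\pi y}{\sin\pi y}=\sum_{j=1}^\infty\zeta(2j)\frac{y^{2j}}j\qquad(|y|<1),\label{E:series1}\\
\Lambda:=u\log u+v\log v=\sum_{j=1}^\infty\frac{\beta^{2j}}{j(2j-1)} .\label{E:series2}
\end{gather}
The last series has sum $2\log2$ at $\beta=1$. For $0<a<1$, definition \eqref{E:G} gives
\begin{equation}\label{E:values}
G(0)=-a\log(uv),\qquad G'(0)=-\Lambda<0,\qquad G(q)=G(0)+\log\frac{\pi\beta q}{\sin\pi\beta q}-q\Lambda .
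\end{equation}

\begin{lemma}\label{L:rise}
If $0<a\le\frac14$, then $G(q)>G(0)$.
\end{lemma}

\begin{proof}
Here $q\ge\frac34$, and \eqref{E:series2} gives $\Lambda\le\beta^2+(2\log2-1)\beta^4$. Keeping two terms of \eqref{E:series1},
\begin{align*}
\frac{G(q)-G(0)}q&\ge\big(\zeta(2)q-1\big)\beta^2+\Big(\frac{q^3}2-2\log2+1\Big)\beta^4\\
&\ge0.23\,\beta^2+(0.21-0.39)\,\beta^4>0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{P:G}
The derivative of $G$ behaves as follows.
\begin{itemize}
\item[$(a)$] If $a\le0$ or $a\ge a_+$, then $G'<0$ on the whole domain of $G$.
\item[$(b)$] If $a_-\le a<a_+$, there is $x_*>0$ with $G'<0$ on $[0,x_*)$ and $G'>0$ on $(x_*,\infty)$. If $a=a_-$, then $x_*<q$.
\item[$(c)$] If $0<a<a_-$, there are $0<x_1<x_*$, with $x_1<q$, such that $G'>0$ on $(x_1,x_*)$ and $G'<0$ on $[0,x_1)\cup(x_*,\infty)$.
\end{itemize}
\end{proposition}

\begin{proof}
Combine Lemmas \ref{L:Laplace} and \ref{L:Laguerre} with Proposition \ref{P:signs}. Part $(a)$ is immediate. In $(b)$, $G'$ has at most one zero, is negative at $0$, and is positive for large $x$. In $(c)$, it has at most two zeros and is negative both at $0$ and for large $x$. For $0<a\le a_-$, Lemma \ref{L:rise} shows that $G'$ is positive somewhere in $(0,q)$. This gives the remaining assertions of $(b)$ and $(c)$.
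\end{proof}

\begin{proof}[Proof of Theorem \ref{T:shape}]
By \eqref{E:J-G}, we need only restrict $G$ to $[q,\infty)$. In parts $(b)$ and $(c)$ take $k_*=\max\{0,x_*-q\}$.
\end{proof}

\subsection{Consequences for the Leray transform}

\begin{proof}[Proof of Theorem \ref{T:norm}]
Abbreviate $J_k=J(d,\gamma,k)$ and $J_\infty=J_\infty(\gamma)$. By Proposition \ref{P:BE}, the square of the norm is $\sup_kJ_k$. The reflection formula shows that $J_0=\frac{\gamma^2}4(\gamma-1)^{p-2}\Gamma(p)\Gamma(2-p)$ is the square of the expression in $(a)$.

If $a\le0$ or $a\ge a_+$, Theorem \ref{T:shape} gives $\sup_kJ_k=J_0>J_\infty$.

If $0<a<a_-$, Proposition \ref{P:G}$(c)$ shows that $x_*$ is the only possible zero of $G'$ in $[q,\infty)$. So the number $k_*$ in the statement equals $\max\{0,x_*-q\}$, and Theorem \ref{T:shape} gives $(c)$. The supremum exceeds $J_\infty$, because $J_k$ eventually decreases strictly to that limit.

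If $a_-\le a<a_+$, Theorem \ref{T:shape} gives $\sup_kJ_k=\max\{J_0,J_\infty\}$. By \eqref{E:values},
\begin{equation}\label{E:compare}
\log\frac{J_0}{J_\infty}=\log\frac{\pi\beta q}{\sin\pi\beta q}-\beta q\log\frac uv-\frac12\log(uv).
\end{equation}
This vanishes exactly when \eqref{E:a-gamma} holds. By \eqref{E:series1}, it is a strictly convex function of $a\in(0,1)$, and we have seen that it is positive at $a=a_+$. For $a_-\le a\le\frac12$ we have
\[
G(0)=-a\log(uv)\le-\tfrac12\log(uv)=\log J_\infty .
\]
Proposition \ref{P:G}$(b)$ then gives $G(x)<\log J_\infty$ for all $x>0$, so \eqref{E:compare} is negative for these $a$. By convexity, \eqref{E:compare} has a unique zero $a_\gamma$ in $(\frac12,a_+)$, is negative on $[a_-,a_\gamma)$, and is positive on $(a_\gamma,a_+]$. This completes the proof.
\end{proof}

The same reasoning evaluates the factors in Theorem \ref{T:higher}.

\begin{corollary}\label{C:tails}
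Let $k_0\geq0$ be an integer and $d\in\ci_{k_0}(\gamma)$. Write $J_k=J(d,\gamma,k)$, and let $S$ be the supremum of $J_k$ over the integers $k\ge k_0$. If $\gamma=2$, then $S=J_{k_0}$. If $\gamma\ne2$ and $d=\delta_a(\gamma)$, then
\[
S=\begin{cases}
J_{k_0},& a\le0\ \text{ or }\ a\ge a_+,\\
\max\{J_{k_0},J_\infty(\gamma)\},& a_-\le a<a_+,\\
\max\{J_{\lfloor\kappa\rfloor},J_{\lceil\kappa\rceil}\},& 0<a<a_-,\ \text{ where }\kappa=\max\{k_0,k_*\}.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $\gamma\ne2$, apply Proposition \ref{P:G} on $[k_0+q,\infty)$. For $\gamma=2$, concavity of $\psi$ gives, as in \cite[Section 3.2]{EdhShe},
\[
\dee_k\log J_k=\psi\big(k+\tfrac{1+d}2\big)+\psi\big(k+\tfrac{3-d}2\big)-2\psi(k+1)\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Fefferman}]
Fefferman's measure on $M$ is a constant multiple of $H^{1/(n+1)}dV\,ds$; see the definition in \cite[Section 2.2.2]{BarEdh22}. By \eqref{E:Hessian}, it is a multiple of the measure \eqref{E:M} with
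\[
d_j=1+\frac{\gamma_j-2}{n+1}\in\ci_0(\gamma_j).
\]
In Theorem \ref{T:higher}, a factor with $\gamma_j=2$ equals $1=J_\infty(2)$. Every other factor corresponds to $a=\frac1{n+1}$. Since $\frac15<a_-<\frac14$, Theorem \ref{T:norm} shows that it equals $J_\infty(\gamma_j)$ if $n\le3$ and is strictly larger if $n\ge4$.
\end{proof}

\subsection{Monotonicity for all $\gamma$}

\begin{proof}[Proof of Theorem \ref{T:monotone}]
For $0<q<1$, the first step of the sequence is
\[
R(q):=\log\frac{J(d,\gamma,1)}{J(d,\gamma,0)}
=\log\frac{\Gamma(2+\beta q+\beta)\,\Gamma(2-\beta q-\beta)}{\Gamma(1+\beta q)\,\Gamma(1-\beta q)}-\Lambda,
\]
where $d=\delta_{1-q}(\gamma)$. In particular,
\begin{equation}\label{E:limit}
\lim_{\beta\to1}R(q)=\log\frac{(q+1)(q+2)}4 .
\end{equation}
This limit increases with $q$ and vanishes at $q_1=\frac{\sqrt{17}-3}2$. Note that $1-q_1=\frac{5-\sqrt{17}}2$.

Sufficiency in $(a)$ is Theorem \ref{T:shape}$(a)$. If $a_-\le a<a_+$, the sequences eventually increase. If $0<a<a_-$, then \eqref{E:limit} is positive, so the first step is an increase for large $\gamma$. This proves $(a)$.

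If all the sequences increase, then Theorem \ref{T:shape} forces $a_-\le a<a_+$, and \eqref{E:limit} forces $q\ge q_1$. Conversely, let $q_1\le q\le a_+$. By Theorem \ref{T:shape}$(b)$ it is enough to show that $R(q)>0$. Since $\psi'$ is decreasing and $\beta<1$,
\[
\beta^{-2}R''(q)=\big[\psi'(2+\beta q+\beta)-\psi'(1+\beta q)\big]+\big[\psi'(2-\beta q-\beta)-\psi'(1-\beta q)\big]<0 .
\]
So only the two endpoints need checking. At $q=a_+$ we have $a=a_-$, and $R(q)>0$ by the last assertion of Proposition \ref{P:G}$(b)$.

For the other endpoint, use \eqref{E:series1}, \eqref{E:series2} and the expansion
\[
\log\big(\Gamma(2+y)\Gamma(2-y)\big)=\sum_{j=1}^\infty(\zeta(2j)-1)\frac{y^{2j}}j\qquad(|y|<2).
\]
They give
\[
R(q_1)=\sum_{j=1}^\infty b_j\frac{\beta^{2j}}j,\qquad
b_j=(\zeta(2j)-1)(q_1+1)^{2j}-\zeta(2j)\,q_1^{2j}-\frac1{2j-1}.
\]
The series converges absolutely at $\beta=1$, where its sum is $0$ by \eqref{E:limit}. From $q_1^2=0.31534\ldots$ and $(q_1+1)^2=2.43844\ldots$ one finds
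\[
b_1=0.053\ldots,\qquad b_2=0.048\ldots,\qquad b_3=0.019\ldots.
\]
At $j=5$, the quantity $(2j-1)(\zeta(2j)-1)(q_1+1)^{2j}$ is less than $9\cdot0.001\cdot87<1$. Each later increase of $j$ multiplies it by at most $\frac{11}9\cdot\frac{2.44}4<1$. Hence $b_j<0$ for $j\ge5$. Whatever the sign of $b_4$, it follows that
\[
R(q_1)=\sum_{j=1}^\infty\frac{b_j}j\,\big(\beta^{2j}-\beta^8\big)>0\qquad(0<\beta<1).\qedhere
\]
\end{proof}

\begin{remark}\label{R:criterion}
The last lemma of \cite[Section 3.3]{EdhShe} asserts that if $\Phi(r,q)>1$ for $r>q$, then $J(\delta_{1-q}(\gamma),\gamma,k)$ increases on the non-negative integers. This fails for $q=\frac12$. The hypothesis holds by Theorem \ref{T:polygamma}, while \eqref{E:limit} shows that the ratio of the second term to the first tends to $\frac{15}{16}$ as $\gamma\to\infty$. The proof given there compares a derivative at $x$ and at $2-x$, but establishes its monotonicity only for $1<x<2$. Strengthening the hypothesis to all $r>0$ would exclude the preferred measure, since $\Phi(0,\frac23)=0$. The norm and monotonicity statements deduced from the lemma in \cite{EdhShe} are nevertheless correct: they are special cases of Theorems \ref{T:norm} and \ref{T:monotone}.
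\hfill$\lozenge$
\end{remark}

\subsection{The maximizing frequency}\label{SS:turning}

We finish by locating the point $k_*=\max\{0,x_*-q\}$ of Theorem \ref{T:norm}$(c)$.

\begin{proposition}\label{P:bounds}
Let $0<a<a_-$, and set
\[
X=\frac{2\omega_3B_3(a)}{3\omega_2B_2(a)}=\frac{2B_3(a)}{3B_2(a)}\cdot\frac{3-\beta^2}{1-\beta^2},\qquad Y=\frac{\omega_4}{60\,\omega_2B_2(a)} .
\]
Then $2x_*\le X+\sqrt{X^2+4Y}$. If $X^2\ge4Y$, then also $2x_*\ge X+\sqrt{X^2-4Y}$. In particular, for fixed $\gamma$ we have $k_*=X+O(1)$ and $k_*\to\infty$ as $a\nearrow a_-$.
\end{proposition}

\begin{proof}
As a function of $a\in[0,1]$, $E(t)$ has the Fourier coefficients
\[
\int_0^1E(t)e^{2\pi ija}\,da=1+\frac{2\pi ij}{t-2\pi ij}\qquad(j\ne0),
\]
and its mean value is $1$. Differentiate four times in $t$. The resulting coefficients are bounded by $24(2\pi j)^{-4}$, so the Fourier series converges absolutely, and
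\[
|E^{(4)}(t)|\le\frac{48\,\zeta(4)}{(2\pi)^4}=\frac1{30}.
\]
Let $T$ be the cubic Taylor polynomial of $E$ at $0$. Both functions $\frac{t^4}{720}\pm(E-T)$ are then convex on $[0,\infty)$. Applying $\Delta$ gives
\[
\Big|K(t)-\frac{\omega_2B_2(a)}2t^2+\frac{\omega_3B_3(a)}6t^3\Big|\le\frac{\omega_4}{720}t^4 .
\]
By Lemma \ref{L:Laplace}, for $x>0$,
\[
\Big|\frac{2x^4G'(x)}{\omega_2B_2(a)}+x^2-Xx\Big|\le Y .
\]
At $x=x_*$ this gives $x_*^2-Xx_*\le Y$, which is the upper bound. At the larger root of $x^2-Xx+Y$ it gives $G'\ge0$, so this root is at most $x_*$. Finally, as $a\nearrow a_-$ we have $X\to\infty$ while $Y/X$ stays bounded, because $B_3(a_-)>0$.
\end{proof}

\begin{corollary}
Fix $\gamma\ne2$ and an integer $k\ge0$. For all $a$ in some open subinterval of $(0,a_-)$, the supremum in Proposition \ref{P:BE} is attained at $k$ and at no other integer.
\end{corollary}

\begin{proof}
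Write $J_k(a)=J(\delta_a(\gamma),\gamma,k)$. By Theorem \ref{T:monotone}, the continuous function $J_{k+1}-J_k$ is negative at $a=0$ and positive at $a=a_-$. Let $a'$ be its first zero in between. If $k\ge1$, Theorem \ref{T:shape}$(c)$ gives $J_{k-1}(a')<J_k(a')$. So for $a$ slightly smaller than $a'$, the term $J_k(a)$ is strictly larger than its neighbors. By Theorem \ref{T:shape}$(c)$, it is the unique largest term.
\end{proof}

\end{document}
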